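\documentclass{amsart}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title{Concentration inequalities for random polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove non-asymptotic tail bounds for the missed volume and the number of vertices of the convex hull of a uniform sample from a convex body in $\R^d$. For every convex body, both quantities satisfy a Bernstein inequality on the right tail, with a variance factor of the order of the variance and constants depending only on $d$. For the missed volume of the Poisson polytope, a matching lower bound holds at every deviation level. Left tails are sub-Gaussian for planar and for smooth bodies. For polytopes they obey a stretched exponential bound with the optimal exponent $1/(d-1)$. In the Poisson model, the Gaussian exponent is exact throughout the moderate deviation range: on the right for every body, and on both sides for planar and smooth bodies. The proofs extend to convex hulls the argument by which Boucheron and Thomas decouple an order statistic from its spacing in the entropy method.
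\end{abstract}
\maketitle

\section{Introduction}

This note establishes tail bounds of the correct order for random polytopes. Throughout, $d\geq2$, $K\subset\R^d$ is a convex body of volume $|K|=n\geq n_0(d)$, $\eta$ is a Poisson process of unit intensity on $K$, and $P=\conv\eta$. We study the missed volume $M=|K\setminus P|$ and the number $N$ of vertices of $P$. They have the same mean $\mu$. Its order of magnitude is the volume of the wet part of $K$,
\[
m=|\{x\in K: v(x)\leq1\}|,\qquad v(x)=\min\{|K\cap H|: H\ni x\text{ a closed half-space}\}.
\]
One has $(\log n)^{d-1}\lesssim m\lesssim n^{(d-1)/(d+1)}$. Polytopes attain the lower order and smooth bodies attain the upper one \cite{BL}. Here smooth means that the boundary is $C^2$ with positive curvature. Unless stated otherwise, the constants implied by $\lesssim$ and $\asymp$, and the positive constants $c,c'$, depend only on $d$ and may change from line to line.

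Typical fluctuations of $M$ and $N$ have been studied at length. Reitzner \cite{Re} brought the Efron--Stein inequality into the subject, and B\'ar\'any and Reitzner \cite{BRvar} proved that both variances are $\gtrsim m$. We refer to \cite{BRpoi,Pa,Th} and the references therein for normal approximation.

Tails are less well understood. For a sample of size $n$ in a smooth body, Vu \cite{Vu} proved, in a limited range of $x$ and with constants depending on the shape of $K$, that
\[
\Pb\{|M-\E M|\geq x\sqrt m\}\leq2e^{-cx^2}+\exp\big(-cn^{(d-1)/(3d+5)}\big).
\]
The second term takes over long before $x^2$ reaches $m\asymp n^{(d-1)/(d+1)}$. Vu also treats general bodies, but his variance factor then involves the largest volume that can be seen from a single point. For the ball, Grote and Th\"ale \cite{GT} used cumulants to obtain stretched exponential bounds, and moderate deviations in part of the range. Brunel \cite{Br} proved an exponential bound that is uniform in $K$. It applies only beyond a multiple of $n^{(d-1)/(d+1)}$, and so does not describe fluctuations around the mean. These works leave open whether a Bernstein inequality with variance factor $m$ holds, even for the ball.

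We show that it holds on the right tail for every convex body, and that it cannot be improved for any of them: for $0\leq t\leq n-\mu$,
\begin{equation}\label{eq:intro}
c\,e^{-c'\min(t^2/m,\,t)}\leq\Pb\{M\geq\mu+t\}\leq2e^{-c\min(t^2/m,\,t)}.
\end{equation}
The left tail, by contrast, depends on the shape of $K$.

Our starting point is the work of Boucheron and Thomas \cite{BT} on order statistics. They observe that the jackknife estimate of the variance of an order statistic is a function of a spacing. Under a monotone hazard rate, R\'enyi's representation shows that this spacing is negatively associated with the next order statistic. The two can then be decoupled in a modified logarithmic Sobolev inequality. A convex hull records the sample maximum in every direction, and its spacing is the volume gained by adding one point. This spacing is dominated by a quantity that decreases with the sample, so the argument of \cite{BT} extends to the left tail of $M$. On the right tail the association has the wrong sign. There we prove a decoupling inequality that holds up to a constant, by filling in a locally largest hole of the sample.

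Section~\ref{sec:spacings} relates the entropy of $M$ to spacings and proves the tail bounds (Theorem~\ref{thm:main}). Section~\ref{sec:assess} proves the lower bound in \eqref{eq:intro} and identifies the exact exponent for all deviations between $\sqrt m$ and $m$. Section~\ref{sec:examples} deals with planar bodies, smooth bodies and polytopes, and with samples of fixed size. An $L^2$ estimate used throughout is proved in the appendix. We do not treat higher face numbers when $d\geq4$; for $d\leq3$ they are determined by $N$.

\section{Convex hulls and spacings}\label{sec:spacings}

For a functional $F$ of $\eta$, let $\nabla_xF=F(\eta\cup\{x\})-F(\eta)$. Integrals without a domain are over $K$. Let
\[
\ent[Y]=\E[Y\log Y]-\E Y\log\E Y,\quad \psi(z)=1+(z-1)e^z,\quad\tau(z)=e^z-z-1.
\]
The next two theorems hold for bounded functionals of any Poisson process with finite intensity measure. The first is due to Wu \cite{Wu}. For the second, see \cite[Chapter 20]{LP}.

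\begin{thm}\textsf{(Modified logarithmic Sobolev inequality.)}\label{thm:wu}
For $\lambda\in\R$,
\[
\ent\big[e^{\lambda F}\big]\leq\E\Big[e^{\lambda F}\int\psi(\lambda\nabla_xF)\dd x\Big].
\]
\end{thm}

\begin{thm}\textsf{(Covariance identity, Harris inequality.)}\label{thm:cov}
Draw $s$ uniformly from $[0,1]$. Build $\eta'$ by keeping each point of $\eta$ independently with probability $s$ and adding an independent Poisson process with $1-s$ times the intensity of $\eta$. Then
\[
\cov(F,G)=\E\int\nabla_xF(\eta')\,\nabla_xG(\eta)\dd x.
\]
In particular, $\cov(F,G)\leq0$ if $F$ is non-decreasing and $G$ is non-increasing.
\end{thm}

Theorem~\ref{thm:wu} is used through Herbst's argument: the function $\lambda^{-1}\log\E e^{\lambda(F-\E F)}$ vanishes at $0$ and has derivative $\ent[e^{\lambda F}]/(\lambda^2\E e^{\lambda F})$.

We need some geometry. Let $\mathcal L$ be the set of affine functions that are non-negative on $K$. For $\theta\in\R^d$, let
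\[
\ell_\theta(x)=\max_{z\in K}\langle\theta,z-x\rangle,\qquad C_\theta=\{x\in K:\ell_\theta(x)\leq1\}.
\]
The sets $C_\theta$ are the \emph{caps} of $K$. Every intersection of $K$ with a closed half-space that has positive volume is a cap. For $C=C_\theta$ and $t\geq1$, write $\ell_C=\ell_\theta$ and $C^t=C_{\theta/t}$. If $p\in K$ and $\ell_C(p)=0$, convexity gives
\begin{equation}\label{eq:dilate}
C^t\subset p+t(C-p),\qquad |C^t|\leq t^d|C|.
\end{equation}
For $w\in K$, $\rho>0$ and $\kappa\geq1$, set
\begin{align*}
B_\rho(w)&=w+\rho\big((K-w)\cap(w-K)\big)\\
&=\{x:|\ell(x)-\ell(w)|\leq\rho\,\ell(w)\text{ for all }\ell\in\mathcal L\},\\
D_\kappa(w)&=\{x\in K:\ell(x)\leq\kappa\,\ell(w)\text{ for all }\ell\in\mathcal L\}.
\end{align*}
The set $B_1(w)$ is the Macbeath region of $w$. Its volume $u(w)$ is continuous in $w$. The descriptions by $\mathcal L$ show that
\begin{equation}\label{eq:D}
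|D_\kappa(w)|\leq\kappa^du(w),\qquad u(x)\leq\kappa^du(w)\quad\text{for }x\in D_\kappa(w).
\end{equation}
Fix $r=1/(2d+2)$ and $b=4d+4$. The next lemma collects facts of a kind familiar from \cite{BL}.

\begin{lem}\label{lem:caps}
Let $C$ be a cap.
\begin{enumerate}
\item[i)] If $w\in C\cap\inte K$, then $u(w)\leq2|C|$ and $C\subset D_\kappa(w)$ with $\kappa=c'|C|/u(w)$.
\item[ii)] There is a set $C^\circ$, the core of $C$, such that $|C^\circ|\gtrsim|C|$ and, for $w\in C^\circ$, $B_r(w)\subset\inte C$ and $C\subset D_b(w)$. In particular $u\asymp|C|$ on $C^\circ$.
\item[iii)] For $w\in\inte K$, the set $\Theta(w)=\{\theta:w\in C_\theta\subset D_b(w)\}$ has volume $\gtrsim1/u(w)$. In particular $v\asymp u$.
\end{enumerate}
\end{lem}

\begin{proof}
i) The cap contains one of the two halves into which some hyperplane through $w$ cuts $B_1(w)$. By John's theorem we may assume, after an affine map, that $B_1(w)$ contains the unit ball centered at $w$ and that $u(w)\asymp1$. Then $C$ contains a ball of radius $1/2$, so its diameter is $\lesssim|C|$.

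ii) John's theorem gives a centered ellipsoid $E$ with $z+E\subset C\subset z+dE$. Let $C^\circ=z+E/2$ and $w\in C^\circ$. As $w+E/2\subset B_1(w)$, we have $C\subset B_{2d+1}(w)$, hence $C\subset D_b(w)$. Let $a$ be the maximum over $E$ of the linear part of $\ell_C$. Then $\ell_C(z)\leq da$ and $\ell_C(z)+a\leq1$, so $\ell_C(w)\leq\ell_C(z)+a/2\leq1-r$. Thus $\ell_C\leq1-r^2$ on $B_r(w)$.

iii) Let $Q=\{\theta:\ell_\theta(w)\leq1\}$, the polar body of $K-w$. The members of $\mathcal L$ equal to $1$ at $w$ are the functions $a_\xi=1+\ell_\xi-\ell_\xi(w)$, $\xi\in Q$, and $a_\xi$ is affine in $\xi$. The centroid $\theta_0$ of $Q$ satisfies $\theta_0-Q\subset d(Q-\theta_0)$. Therefore $a_\xi\leq(d+1)a_{\theta_0}$ on $K$ for all $\xi\in Q$. If $\theta\in(\theta_0+Q)/2$, then $a_{\theta_0}\leq2a_\theta\leq4$ on $C_\theta$, so $\theta\in\Theta(w)$. Finally, the polar of $B_1(w)-w$ has volume $\gtrsim1/u(w)$ by John's theorem, and it is contained in $Q-Q\subset(d+1)(Q-\theta_0)$.
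\end{proof}

For $f\geq0$, let
\[
T_\kappa f(x)=\int f(w)\one\{x\in D_\kappa(w)\}\dd w.
\]
A point close to a corner of $K$ lies in many of the sets $D_\kappa(w)$. The next proposition, proved in the appendix, shows that this overlap is harmless in mean square.

\begin{prp}\label{prp:L2}
Let $f\geq0$.
\begin{enumerate}
\item[i)] For $\kappa\geq1$, $\int(T_\kappa f)^2\lesssim\kappa^d\int u^2f^2$.
\item[ii)] If $R\geq2$ and $f$ vanishes on $\{u<1/R\}$, then
\[
\int_{\{u<R^{-2}\}}(T_bf)^2\lesssim\frac1{\log^2R}\int u^2f^2.
\]
\item[iii)] The volume of $\{u\leq s\}$ is $\lesssim s^2m$ for $s\geq1$, and $\lesssim s^{1/d}m$ for $s\leq1$.
\end{enumerate}
\end{prp}

Call a cap \emph{empty} if its interior contains no point of $\eta$. The \emph{spacing} at $x$ is
\[
\Delta_x=-\nabla_xM=|\conv(P\cup\{x\})\setminus P|.
\]
Let $V_x$ be the volume of the union of the empty caps that contain $x$. It is a non-increasing functional of $\eta$.

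\begin{prp}\textsf{(Spacings and empty caps.)}\label{prp:spacing}
If all the caps of a family contain $x$ and have their cores in a Borel set $A$, then their union has volume $\lesssim T_b\one_A(x)$. Moreover,
\[
\Delta_x\leq V_x\lesssim T_b\one_{K\setminus P}(x),\qquad\int V_x^2\dd x\lesssim\int_{K\setminus P}u^2.
\]
\end{prp}

\begin{proof}
If $y$ belongs to a cap $C$ of the family, Lemma~\ref{lem:caps} gives
\[
1\lesssim\int_{C^\circ}\frac{\dd w}{u(w)}\leq\int_A\one\{x,y\in D_b(w)\}\frac{\dd w}{u(w)}.
\]
Integrate over $y$ and use \eqref{eq:D} to get the first assertion. It applies to empty caps with $A=K\setminus P$. If $y\in\conv(P\cup\{x\})\setminus P$, some half-space disjoint from $P$ has $y$ in its interior. This half-space must contain $x$, so $\Delta_x\leq V_x$. The last bound follows from Proposition~\ref{prp:L2}~i).
\end{proof}

The following is the counterpart for convex hulls of the exponential Efron--Stein inequality of \cite{BT}, and the proof follows theirs. Association has also been combined with logarithmic Sobolev inequalities for Poisson functionals in \cite{BP}.

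\begin{prp}\textsf{(Exponential Efron--Stein inequality.)}\label{prp:ees}
For $\lambda\geq0$,
\[
\log\E e^{-\lambda(M-\E M)}\leq\int\E\tau(\lambda V_x)\dd x.
\]
The same holds if both $\eta$ and the integral are restricted to a Borel subset of $K$.
\end{prp}

\begin{proof}
The function $\psi$ increases on $\R_+$. The functional $e^{-\lambda M}$ is non-decreasing and $V_x$ is non-increasing. By Theorems~\ref{thm:wu} and~\ref{thm:cov},
\[
\ent\big[e^{-\lambda M}\big]\leq\int\E\big[e^{-\lambda M}\psi(\lambda V_x)\big]\dd x\leq\E e^{-\lambda M}\int\E\psi(\lambda V_x)\dd x.
\]
The derivative of $\tau(\lambda z)/\lambda$ in $\lambda$ is $\psi(\lambda z)/\lambda^2$, so Herbst's argument concludes the proof.
\end{proof}

For $\lambda>0$, the weight $e^{\lambda M}$ favors large holes. We now show that they remain exponentially unlikely as long as $\lambda$ is below a constant. Write $\eta=\zeta\cup\xi$, where $\zeta$ and $\xi$ are independent Poisson processes of intensity $1/2$.

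\begin{prp}\textsf{(Decoupling.)}\label{prp:decouple}
There are $\lambda_0,c_0>0$, depending only on $d$, such that for every Borel set $A\subset K$, every real $\lambda\leq\lambda_0$ and every $y\in\inte K$,
\[
\E\big[e^{\lambda|A\setminus P|}\one\{y\notin\conv\zeta\}\big]\lesssim e^{-c_0u(y)}\,\E e^{\lambda|A\setminus P|}.
\]
A fortiori, the same holds with $\one\{y\notin P\}$.
\end{prp}

\begin{proof}
Harris' inequality reduces the case $\lambda<0$ to $\lambda=0$. We may thus assume that $\lambda\geq0$, and also that $u(y)\geq1$. In this proof, emptiness refers to $\zeta$.

\emph{Filling a hole.} Let $\kappa=\kappa(d)$ be a constant, fixed in the second step. Let $E_w$ be the event that $\zeta\cap B_r(w)=\emptyset$ and that every empty cap meeting $B_r(w)$ lies in $D_\kappa(w)$. Put $\zeta_0=\zeta\setminus B_r(w)$ and $P_0=\conv(\zeta_0\cup\xi)$. Let $E'_w$ be the event that the second condition holds for $\zeta_0$ in place of $\zeta$. Then $E_w=E'_w\cap\{\zeta=\zeta_0\}$.

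A point of $P\setminus P_0$ is interior to a half-space disjoint from $P_0$, and this half-space must contain a point of $\zeta\cap B_r(w)$. Hence $P\setminus P_0\subset D_\kappa(w)$ on $E'_w$. Since $\{\zeta=\zeta_0\}$ is independent of $(\zeta_0,\xi)$,
\begin{align}
\E\big[e^{\lambda|A\setminus P|}\one_{E_w}\big]
&=e^{-r^du(w)/2}\,\E\big[e^{\lambda|A\setminus P_0|}\one_{E'_w}\big]\notag\\
&\leq e^{(\lambda\kappa^d-r^d/2)u(w)}\,\E e^{\lambda|A\setminus P|}
\leq e^{-r^du(w)/4}\,\E e^{\lambda|A\setminus P|},\label{eq:fill}
\end{align}
provided $\lambda\leq\lambda_0=r^d/(4\kappa^d)$.

\emph{Finding a locally largest hole.} Suppose that $y\notin\conv\zeta$. For a cap $C$, let $t(C)=\max(1,\ell_C(y))$. Let $\rho$ be the supremum of $|C|/t(C)$ over empty caps. Some empty cap contains $y$, so $u(y)/2\leq\rho\leq n$. Choose an empty cap $C$ with $|C|/t\geq\rho/2$, where $t=t(C)$. Then $1\leq t\leq4|C|/u(y)$.

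We claim that $E_w$ occurs for every $w\in C^\circ$. The first condition holds because $B_r(w)\subset\inte C$. Let $C'$ be an empty cap meeting $B_r(w)$. Then $\ell_{C'}(w)\leq2$, so $\ell_{C'}\leq2b$ on $C$. By \eqref{eq:dilate}, $y=tz-(t-1)p$ with $z,p\in C$. Hence $t(C')\leq2bt$, and
\[
|C'|\leq2bt\rho\leq4b|C|\lesssim u(w).
\]
Lemma~\ref{lem:caps}~i), applied to the cap $(C')^2\ni w$, gives $C'\subset D_\kappa(w)$ for a suitable $\kappa(d)$. This proves the claim.

\emph{Summation.} Let $j\geq0$ be the integer with $2^{j-2}\leq|C|/u(y)<2^{j-1}$. The cap $C^t$ contains $y$ and has volume $\lesssim2^{j(d+1)}u(y)$. By Lemma~\ref{lem:caps}, $C^\circ$ is contained in the deterministic set
\[
Z_j=\{w\in D_{c'2^{j(d+1)}}(y):u(w)\geq c2^ju(y)\},
\]
whose volume is $\lesssim2^{jd(d+1)}u(y)$. As $|C^\circ|\gtrsim u(y)$, we have shown that
\[
\one\{y\notin\conv\zeta\}\lesssim\frac1{u(y)}\sum_{j\geq0}\int_{Z_j}\one_{E_w}\dd w.
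\]
Apply \eqref{eq:fill}, and note that $\sum_j2^{jd(d+1)}e^{-c2^ju(y)}\lesssim e^{-cu(y)}$ for $u(y)\geq1$.
\end{proof}

Let $\E_\lambda Y=\E[Ye^{\lambda M}]/\E e^{\lambda M}$. Proposition~\ref{prp:L2}~iii) shows that $\int(1+u)^3e^{-c_0u}\lesssim m$. Propositions~\ref{prp:spacing} and~\ref{prp:decouple} therefore give
\begin{equation}\label{eq:jack}
\E_\lambda\int V_x^2\dd x\lesssim\int u^2e^{-c_0u}\lesssim m\qquad(\lambda\leq\lambda_0).
\end{equation}
In the same way $\mu\lesssim m$. Also $\mu\geq m/e$, because $\Pb\{y\notin P\}\geq e^{-v(y)}$.

To use Proposition~\ref{prp:ees}, we need exponential moments of $V_x$. They are governed by visibility regions like those of \cite{Vu,BRpoi}.

\begin{dfn}\textsf{(Visibility.)}
Let $S(x,s)$ be the union of the caps of volume at most $s$ that contain $x$. We say that $K$ has visibility of order $k\geq1$, with constant $L$, if
\[
|S(x,s)|\leq Ls\log^k\big(e+s/u(x)\big)\qquad\text{for all }x\in\inte K,\ s>0.
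\]
This property is affine invariant. Whenever it is assumed, constants may also depend on $k$ and $L$.
\end{dfn}

\begin{lem}\label{lem:moments}
Let $K$ have visibility of order $k$, and let $\gamma(x)=\log(e+1/u(x))$. For $G\geq1$, $q\in\{2,4\}$ and $0\leq\lambda\leq cG^{1-k}$,
\[
\int_{\{\gamma\leq G\}}\E\big[V_x^qe^{\lambda V_x}\big]\dd x\lesssim m.
\]
If $k=1$, the integral may thus be taken over $K$.
\end{lem}

\begin{proof}
It suffices to prove the bound with $W=T_b\one_{K\setminus P}(x)$ in place of $V_x$. Let $g=T_b(e^{-c_0u})$. By \eqref{eq:D}, $\int g\lesssim m$. We have $W=|A\setminus P|$ with $A=\{w:x\in D_b(w)\}$. By Proposition~\ref{prp:decouple}, the derivative of $\log\E e^{\lambda W}$ is at most $c'g(x)$ on $[0,\lambda_0]$. For $\lambda\leq\lambda_0/2$ and $h=\lambda_0/(2+2g(x))$, this yields
\[
\E\big[W^qe^{\lambda W}\big]\leq\frac{q!}{h^q}\big(\E e^{(\lambda+h)W}-\E e^{\lambda W}\big)\lesssim g(x)(1+g(x))^3e^{c'\lambda g(x)}.
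\]
If $w\in A$ and $\theta\in\Theta(w)$, the cap $C_\theta^b$ contains $x$ and $w$ and has volume at most $b^{2d}u(w)$. Therefore
\[
g(x)\leq\sum_{j\geq1}e^{-c_0(j-1)}|S(x,b^{2d}j)|\lesssim\gamma(x)^k.
\]
If the constant $c$ in the statement is small enough, $c'\lambda g\leq\gamma/(4d)$ on $\{\gamma\leq G\}$. The integrand is then $\lesssim g$ where $u\geq1$, and $\lesssim u^{-1/(2d)}$ where $u<1$. Proposition~\ref{prp:L2}~iii) completes the proof.
\end{proof}

To pass from $M$ to $N$, we use a classical change of intensity (compare \cite{Ef,BaRe}). Let $\E^{(a)}$ denote expectation when $\eta$ has intensity $a$. The vertex set of $P$ then has density $a^je^{-a|K\setminus\conv(x_1,\dots,x_j)|}/j!$ on $j$-tuples in convex position. Hence, for every non-negative function $\Phi$ of the hull,
\begin{equation}\label{eq:intensity}
\E^{(a)}\Phi(P)=\E\big[\Phi(P)\,a^Ne^{-(a-1)M}\big].
\end{equation}
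In particular $\E\exp(\lambda N-(e^\lambda-1)M)=1$ for all $\lambda$. Differentiating at $0$ gives $\E N=\mu$ and $\E(N-M)^2=\mu$.

We can now prove the main tail bounds.

\begin{thm}\label{thm:main}
Let $F$ be $M$ or $N$, and let $t\geq0$.
\begin{enumerate}
\item[i)] For every convex body, $\log\E e^{\lambda(M-\mu)}\lesssim m\lambda^2$ for $0\leq\lambda\leq\lambda_0$, and
\[
\Pb\{F\geq\mu+t\}\leq2\exp\big(-c\min(t^2/m,\,t)\big).
\]
\item[ii)] If $K$ has visibility of order $k$, then
\[
\Pb\{F\leq\mu-t\}\lesssim\exp\big(-c\min(t^2/m,\,t^{1/k})\big).
\]
If $k=1$, then $\Pb\{F\leq\mu-t\}\lesssim\exp(-ct^2/m)$.
\end{enumerate}
\end{thm}

\begin{proof}
We first take $F=M$.

i) Since $\psi(-z)\leq z^2/2$ for $z\geq0$, Theorem~\ref{thm:wu} and \eqref{eq:jack} give
\[
\frac{\ent[e^{\lambda M}]}{\lambda^2\E e^{\lambda M}}\leq\frac12\E_\lambda\int\Delta_x^2\dd x\lesssim m.
\]
Herbst's argument and Markov's inequality give the result, without the factor $2$.

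ii) We may assume that $t^2\geq m$ and that $t$ exceeds a large constant. Let $G=t^{1/k}$ and $Z=\{\gamma>G\}$. By Proposition~\ref{prp:L2}~iii),
\[
|Z|\lesssim me^{-G/d}\leq t^2e^{-G/d}\lesssim e^{-G/(2d)},
\]
so we may assume that $|Z|\leq1$. The process $\eta\setminus Z$ is distributed as $\eta$ conditioned on avoiding $Z$. Passing to it thus multiplies the mean of a non-negative functional by at most $e$. Its mean missed volume is at least $\mu$. Apply Proposition~\ref{prp:ees} to $\eta\setminus Z$, together with $\tau(z)\leq z^2e^z$ and Lemma~\ref{lem:moments}. For $0\leq\lambda\leq cG^{1-k}$ we obtain
\[
\Pb\{M\leq\mu-t\}\leq|Z|+\exp(-\lambda t+c'\lambda^2m).
\]
Take $\lambda=c\min(t/m,G^{1-k})$. The statement for $k=1$ follows because only $t\leq\mu\lesssim m$ matters.

For $F=N$, apply Markov's inequality to $\exp(\lambda N-(e^\lambda-1)M)$. With $\lambda=t/(4\mu+2t)$, and with $\lambda=-t/(2\mu)$ when $t\leq\mu$, we get
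\begin{align*}
\Pb\{N\geq\mu+t,\ M\leq\mu+t/2\}&\leq e^{-t^2/(16\mu+8t)},\\
\Pb\{N\leq\mu-t,\ M\geq\mu-t/2\}&\leq e^{-t^2/(8\mu)}.
\end{align*}
Combine these inequalities with the bounds for $M$.
\end{proof}

\section{Asymptotic assessment}\label{sec:assess}

Letting $\lambda\to0$ in Theorem~\ref{thm:main}~i), and using $\E(N-M)^2=\mu$ and the lower bounds of \cite{BRvar}, we see that the variance factor has the right order:
\begin{equation}\label{eq:var}
\var M\asymp\var N\asymp m.
\end{equation}
The next theorem shows that for small $\lambda$ the variance itself is the correct factor, uniformly in $K$ and $n$. The use of covariance identities for deviation bounds goes back at least to \cite{HP}.

\begin{thm}\label{thm:sharp}
Let $F$ be $M$ or $N$. There is $\lambda_1>0$ such that, for every convex body and $0<\lambda\leq\lambda_1$,
\[
\Big|\log\E e^{\lambda(F-\mu)}-\frac{\lambda^2}2\var F\Big|\lesssim\frac{\lambda^2m}{\log(1/|\lambda|)}.
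\]
If $K$ has visibility of order $1$, this also holds for $-\lambda_1\leq\lambda<0$.
\end{thm}

\begin{proof}
Let $\varepsilon=1/\log(1/|\lambda|)$ and $R=|\lambda|^{-\alpha}$. We choose $\alpha=\alpha(d)>0$ so small that each of the finitely many expressions $|\lambda|R^{c'}$ below is $\lesssim\varepsilon$. We choose $\lambda_1\leq\lambda_0$ so small that $R\geq2$. Write $\|Y\|_\lambda^2=\E_\lambda\int Y_x^2\dd x$. On random objects, a prime denotes evaluation at the process $\eta'$ of Theorem~\ref{thm:cov}.

Given $s$, the process $\eta'$ contains a Poisson process of intensity $1/2$ that is either a thinning of $\eta$ (if $s\geq1/2$) or independent of $\eta$ (if $s<1/2$). Proposition~\ref{prp:decouple} thus gives $\E_\lambda\one\{y\notin P'\}\lesssim e^{-c_0u(y)}$. As in \eqref{eq:jack}, $\|\Delta\|_\lambda+\|\Delta'\|_\lambda\lesssim\sqrt m$.

\emph{Truncation.} Up to null sets, $\conv(P\cup\{x\})\setminus P$ is the disjoint union of the simplices $\conv(\sigma\cup\{x\})$. Here $\sigma$ ranges over the $d$-subsets of $\eta$ whose hyperplane cuts off an empty cap containing $x$. If $u(x)\geq R^{-2}$, let $\Delta^R_x$ be the total volume of the simplices whose cap has volume at most $R$. Otherwise let $\Delta_x^R=0$. By Lemma~\ref{lem:caps}~i), $\Delta_x^R$ vanishes outside $K_R=\{R^{-2}\leq u\leq2R\}$, it depends only on $\eta\cap D_\kappa(x)$ with $\kappa=c'R^3$, and it is at most $R^{c'}$.

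Each simplex lies in its cap. By Proposition~\ref{prp:spacing},
\[
0\leq\Delta-\Delta^R\lesssim T_b\one_{\{u\geq cR\}\setminus P}+T_b\one_{\{u<1/R\}\setminus P}+\one_{\{u<R^{-2}\}}T_b\one_{\{u\geq1/R\}\setminus P}.
\]
Propositions~\ref{prp:L2} and~\ref{prp:decouple} now give
\begin{equation}\label{eq:trunc}
\|\Delta-\Delta^R\|_\lambda^2\lesssim\int u^2e^{-c_0u}\Big(\one_{\{u\geq cR\}}+\one_{\{u<1/R\}}+\frac1{\log^2R}\Big)\lesssim\varepsilon^2m.
\end{equation}
The same bound holds for $\eta'$, and for $\|\cdot\|_0$ in place of $\|\cdot\|_\lambda$.

Put $\widehat\Delta_x=(1-e^{-\lambda\Delta_x})/\lambda$, so that $\nabla_xe^{\lambda M}=-\lambda e^{\lambda M}\widehat\Delta_x$. If $\lambda>0$, then $\Delta^R-\lambda(\Delta^R)^2\leq\widehat\Delta\leq\Delta$. If $\lambda<0$, then $|\widehat\Delta_x-\Delta_x|\leq|\lambda|V_x^2e^{|\lambda|V_x}$, and Harris' inequality with Lemma~\ref{lem:moments} gives $\|\widehat\Delta-\Delta\|_\lambda^2\lesssim\lambda^2m$ for $\lambda_1$ small enough. In both cases,
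\begin{equation}\label{eq:hat}
\|\widehat\Delta-\Delta^R\|_\lambda\lesssim\varepsilon\sqrt m,\qquad\|\widehat\Delta\|_\lambda\lesssim\sqrt m.
\end{equation}

\emph{The missed volume.} Let $\Lambda(\lambda)=\log\E e^{\lambda(M-\mu)}$ and $Y_x=\Delta_x^R\,\E[\Delta_x^R(\eta')\mid\eta]$. By Theorem~\ref{thm:cov}, \eqref{eq:trunc}, \eqref{eq:hat} and the Cauchy--Schwarz inequality,
\begin{align*}
\frac1\lambda\frac{\mathrm d\Lambda}{\mathrm d\lambda}=\frac{\cov(M,e^{\lambda M})}{\lambda\E e^{\lambda M}}&=\E_\lambda\int\Delta'_x\widehat\Delta_x\dd x=\int_{K_R}\E_\lambda Y_x\dd x+O(\varepsilon m),\\
\var M&=\E\int\Delta'_x\Delta_x\dd x=\int_{K_R}\E Y_x\dd x+O(\varepsilon m).
\end{align*}
The variable $Y_x$ is a function of $\eta\cap D_\kappa(x)$ bounded by $R^{c'}$. A second application of Theorem~\ref{thm:cov}, to $Y_x$ and $e^{\lambda M}$, gives
\[
|\E_\lambda Y_x-\E Y_x|\leq|\lambda|R^{c'}\,\E_\lambda\int_{D_\kappa(x)}\widehat\Delta_y\dd y.
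\]
The integral of the right-hand side over $x\in K_R$ is at most
\[
|\lambda|R^{c'}\|\widehat\Delta\|_\lambda\Big(\int(T_\kappa\one_{K_R})^2\Big)^{1/2}\lesssim\varepsilon m,
\]
by Proposition~\ref{prp:L2}. Thus $\mathrm d\Lambda/\mathrm d\lambda=\lambda(\var M+O(\varepsilon m))$. As $\varepsilon$ increases with $|\lambda|$, integration gives the result for $M$.

\emph{The number of vertices.} Let $a=e^\lambda$, and let $\mu_a$ and $\sigma_a^2$ be the mean and variance of $M$ at intensity $a$. A dilation brings intensity $a$ back to $1$ and multiplies $m$ by at most a constant. After decreasing $\lambda_1$, \eqref{eq:intensity} and the result for $M$ give
\[
\log\E e^{\lambda N}=\log\E^{(a)}e^{(a-1)M}=(a-1)\mu_a+\tfrac12(a-1)^2\sigma_a^2+O(\lambda^2\varepsilon m).
\]
We have
\[
\frac{\mathrm d\mu_a}{\mathrm da}=-\E^{(a)}\int\Delta_x\dd x,\qquad\sigma_a^2=a\,\E^{(a)}\int\Delta_x\Delta_x'\dd x.
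\]
Both quantities are $O(m)$, and by \eqref{eq:trunc} both change by $O(\varepsilon m)$ when $\Delta$ is replaced by $\Delta^R$. For the first one, use the Cauchy--Schwarz inequality and the fact that $\Delta_x=0$ for $x\in P$. For $x\in K_R$, the pairs $(\eta,\eta')$ at two intensities between $1$ and $a$ can be coupled so that they differ in $D_\kappa(x)$ with probability $\lesssim|\lambda|R^{c'}$. Hence both quantities vary by $O(\varepsilon m)$ between intensities $1$ and $a$. It follows that
\[
\log\E e^{\lambda(N-\mu)}=\beta\lambda^2+O(\lambda^2\varepsilon m),
\]
where $\beta$ does not depend on $\lambda$. Letting $\lambda\to0$ shows that $\beta=\var N/2$.
\end{proof}

\begin{prp}\textsf{(Moderate deviations.)}\label{prp:mdp}
Consider any sequence of convex bodies in $\R^d$ whose volumes tend to infinity. Let $F$ be $M$ or $N$, and let $x\to\infty$ with $x=o(\sqrt m)$. Then
\[
\log\Pb\big\{F\geq\mu+x\sqrt{\var F}\big\}\sim-x^2/2.
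\]
If the bodies have visibility of order $1$ with a common constant, the same holds for $\Pb\{F\leq\mu-x\sqrt{\var F}\}$.
\end{prp}

\begin{proof}
Let $X=(F-\mu)/(x\sqrt{\var F})$, or its opposite for the left tail. By Theorem~\ref{thm:sharp} and \eqref{eq:var}, $x^{-2}\log\E e^{sx^2X}\to s^2/2$ for every $s>0$. Markov's inequality with $s=1$ gives the upper bound. Now fix $s>1$. The limits at $s\pm\delta$ show that $X\to s$ in probability under the law tilted by $e^{sx^2X}$. Undoing the tilt gives $\Pb\{X\geq1\}\geq\exp(-x^2(s^2/2+o(1)))$. Let $s\downarrow1$.
\end{proof}

We finally prove the lower bound in \eqref{eq:intro}. It also shows that the Gaussian regime for $M$ stops at deviations of order $m$.

\begin{prp}\label{prp:lower}
For every convex body and $0\leq t\leq n-\mu$,
\[
\Pb\{M\geq\mu+t\}\geq c\exp\big(-c'\min(t^2/m,\,t)\big).
\]
\end{prp}

\begin{proof}
A cap of volume $\mu+t$ is empty with probability $e^{-\mu-t}$. For any fixed $\delta\in(0,1)$, this settles the cases $t\geq\delta m$ and $m\leq\delta^{-2}$. Otherwise, let $\lambda=c_1\max(t/m,m^{-1/2})\leq c_1\delta$. By Theorem~\ref{thm:sharp} and \eqref{eq:var}, $\Lambda(s)\asymp ms^2$ on an interval $[0,c]$. Choosing $c_1$ large and then $\delta$ small, we get $\Lambda(\lambda)\geq\lambda t+\log2$ and $\Lambda(2\lambda)\lesssim1+t^2/m$. By the Paley--Zygmund inequality,
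\[
\Pb\{M\geq\mu+t\}\geq\Pb\big\{e^{\lambda(M-\mu)}\geq\tfrac12e^{\Lambda(\lambda)}\big\}\geq\tfrac14e^{-\Lambda(2\lambda)}.\qedhere
\]
\end{proof}

\section{Planar bodies, smooth bodies and polytopes}\label{sec:examples}

The results on the right tail require no assumption on $K$. For the left tail, we check the visibility condition in three classical settings.

\begin{prp}\label{prp:visibility}
\leavevmode
\begin{enumerate}
\item[i)] Every planar convex body has visibility of order $1$, with an absolute constant.
\item[ii)] Every smooth body has visibility of order $1$.
\item[iii)] Every polytope has visibility of order $d-1$, with a constant depending only on $d$ and on its number of flags.
\end{enumerate}
\end{prp}

\begin{proof}
i) After an area-preserving affine map, $B_1(x)$ has diameter $\lesssim\sqrt{u(x)}$. By Lemma~\ref{lem:caps}~i), $S(x,s)$ lies within distance $c's/\sqrt{u(x)}$ of $x$. Let $\Omega_\rho$ be the set of unit vectors $\omega$ with $x+\rho\omega\in S(x,s)$. Suppose that $\omega_1,\omega,\omega_2\in\Omega_\rho$ lie in this order in one quadrant. A cap containing $x$ and $x+\rho\omega$ meets the chord $[x+\rho\omega_1,x+\rho\omega_2]$, so it contains one of its endpoints. It then contains a triangle of area $\frac12\rho^2\sin\angle(\omega,\omega_i)$. Hence every $\omega\in\Omega_\rho$ is within an angle $c's/\rho^2$ of the infimum or the supremum of $\Omega_\rho$ in its quadrant. In polar coordinates,
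\[
|S(x,s)|\lesssim\int_0^{c's/\sqrt{u(x)}}\min(1,s/\rho^2)\,\rho\dd\rho\lesssim s\log\big(e+s/u(x)\big).
\]

ii) By affine invariance we may work with a fixed body of volume $1$ and with $s\leq1$. Constants depend on this body. Its principal curvatures are bounded above and below, so a cap of volume at most $s$ has height $\lesssim s^{2/(d+1)}$ and diameter $\lesssim s^{1/(d+1)}$. Thus $S(x,s)$ lies within $c's^{1/(d+1)}$ of $x$ and within $c's^{2/(d+1)}$ of the boundary. This gives $|S(x,s)|\lesssim s$.

iii) B\'ar\'any and Reitzner \cite[Lemma 4.1]{BRpoi} prove the following for a polytope with $\varphi$ flags. If $T\geq2v(x)>0$, the set of $y\in K$ such that $[x,y]$ misses $\{v\geq T\}$ has volume $\lesssim\varphi\,T\log^{d-1}(T/v(x))$. For $T=2s$ this set contains $S(x,s)$, which is empty unless $s\geq v(x)$. It remains to recall that $v\asymp u$.
\end{proof}

For planar bodies, with absolute constants, and for smooth bodies, with constants depending on their shape, we therefore have
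\[
\Pb\{|F-\mu|\geq t\}\lesssim\exp\big(-c\min(t^2/m,\,t)\big)\qquad(t\geq0,\ F\in\{M,N\}),
\]
and Proposition~\ref{prp:mdp} applies to both tails. For polytopes,
\[
\Pb\{F\leq\mu-t\}\lesssim\exp\big(-c\min(t^2/m,\,t^{1/(d-1)})\big).
\]

\begin{rem}
The exponent $1/(d-1)$ cannot be improved. Let $K$ be a simplex. Consider the $d+1$ corners in which one barycentric coordinate exceeds $1-c/n$. With probability at least $n^{-c'}$, each of them contains a point of $\eta$, and then $M\leq1$ if $c$ is small. For $t=\mu-1\asymp(\log n)^{d-1}$, this reads $\Pb\{M\leq\mu-t\}\geq\exp(-c't^{1/(d-1)})$. In particular, when $d\geq3$, no two-sided Bernstein inequality with variance factor of order $m$ and bounded scale factor holds for all bodies.
\end{rem}

The tail bounds carry over to samples of fixed size.

\begin{prp}\label{prp:binomial}
Let $n$ be an integer, and let $P$ be the convex hull of $n$ independent uniform points in $K$. Then the tail bounds of Theorem~\ref{thm:main} hold, up to a constant prefactor, with $\mu$ replaced by the mean of $F$ in this model.
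\end{prp}

\begin{proof}
This model is the Poisson model conditioned on having $n$ points. In the Poisson model, given $P$, the number of points that are not vertices is Poisson with mean $n-M$. The conditioned law of $P$ therefore has density
\[
J=\frac{\pi_{n-M}(n-N)}{\pi_n(n)},\qquad\text{where }\pi_a(j)=e^{-a}a^j/j!\ \text{ for }j\geq0
\]
and $\pi_a(j)=0$ for $j<0$. By Stirling's formula, $J\lesssim1$ when $N\leq n/2$, and $J\lesssim\sqrt n$ always. Since $\mu\leq n/4$ for $n\geq n_0(d)$, Chebyshev's inequality gives $\E J^2\lesssim1+n\Pb\{N>n/2\}\lesssim1$. By the Cauchy--Schwarz inequality, an event determined by $P$ with Poisson probability $p$ has conditional probability $\lesssim\sqrt p$. For the same reason, the two means of $F$ differ by $O(\sqrt m)$. This shift is absorbed in the constants.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prp:L2}}

For real $f\in L^2(K)$, let $\widetilde f(\theta)=\int fe^{-\ell_\theta}$. We first show that
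\begin{equation}\label{eq:laplace}
\int_{\R^d}\widetilde f(\theta)^2\dd\theta\leq(2\pi)^d\int f^2.
\end{equation}
We apply the contour argument of Fej\'er and Riesz \cite{FR} along each ray. By density and Fatou's lemma, we may assume that $f$ is smooth and compactly supported in $\inte K$. Fix a unit vector $\omega$. The function $\phi(z)=\int fe^{-z\ell_\omega}$ is entire. Since $\ell_\omega\geq0$ on $K$, integration by parts shows that it decays faster than any power of $|z|$ on $\{\operatorname{Re}z\geq0\}$. Cauchy's theorem for $z^{d-1}\phi(z)^2$ in the first quadrant gives
\[
\int_0^\infty\rho^{d-1}\widetilde f(\rho\omega)^2\dd\rho\leq\int_0^\infty\rho^{d-1}|\phi(i\rho)|^2\dd\rho.
\]
Now $|\phi(i\rho)|$ is the modulus of the Fourier transform of $f$ at $\rho\omega$. Integrating over $\omega$ and using Plancherel's theorem proves \eqref{eq:laplace}.

i) Let $H_\kappa f(w)=u(w)^{-1}\int_{D_\kappa(w)}f$. Since $T_\kappa f=H_\kappa^*(uf)$, it suffices to show that $H_\kappa$ has norm $\lesssim\kappa^{d/2}$ on $L^2(K)$. Let $f\geq0$. If $\theta\in\Theta(w)$, then $\ell_{\theta/\kappa}\leq1$ on $D_\kappa(w)$, so $u(w)H_\kappa f(w)\leq e\widetilde f(\theta/\kappa)$. Average the square of this inequality over $\Theta(w)$ and use Lemma~\ref{lem:caps}~iii):
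\[
\int(H_\kappa f)^2\lesssim\int_{\R^d}\widetilde f(\theta/\kappa)^2\Big(\int\one\{\theta\in\Theta(w)\}\frac{\dd w}{u(w)}\Big)\dd\theta.
\]
If $\theta\in\Theta(w)$, then $w\in C_\theta$ and $|C_\theta|\leq b^du(w)$. The inner integral is thus at most $b^d$, and \eqref{eq:laplace} gives the claim.

ii) Let $x\in D_b(w)\cap\inte K$ with $u(w)\geq Ru(x)$. By \eqref{eq:D}, $u((x+w)/2)\geq2^{-d}u(w)$. By continuity, the segment $[x,(x+w)/2]$ contains points $y_0,\dots,y_J$ with $u(y_j)=4^{dj}u(x)$ and $J+1\gtrsim\log R$. For $\ell\in\mathcal L$ and $y\in B_{1/2}(y_j)$,
\[
\tfrac12\ell(x)\leq\ell(y_j)\leq b\,\ell(w),\qquad\tfrac12\ell(y_j)\leq\ell(y)\leq\tfrac32\ell(y_j).
\]
Hence $x\in D_4(y)$, $y\in D_{2b}(w)$ and $2^{-d}\leq u(y)/u(y_j)\leq(3/2)^d$. The sets $B_{1/2}(y_j)$ are therefore disjoint, and the integral of $1/u$ over each of them is at least $3^{-d}$. It follows that
\[
\log R\lesssim\int\one\{x\in D_4(y)\}\one\{y\in D_{2b}(w)\}\frac{\dd y}{u(y)}.
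\]
Multiply by $f(w)$ and integrate over $w$. Almost everywhere on $\{u<R^{-2}\}$, we obtain $(\log R)\,T_bf\lesssim T_4(u^{-1}T_{2b}f)$. Now apply i) twice.

iii) Let $s\geq1$, $0<u(w)\leq s$ and $\theta\in\Theta(w)$. The cap $C_\theta\subset D_b(w)$ has volume at least $u(w)/2$. It contains a cap of volume $\min(1,|C_\theta|)$, which lies in $\{v\leq1\}$. Hence $H_b\one_{\{v\leq1\}}(w)\geq1/(2s)$, and the bound on $H_b$ gives $|\{u\leq s\}|\lesssim s^2m$.

Now let $s\leq1$. The function $u^{1/d}$ vanishes on $\partial K$, and it is concave on $K$ by the Brunn--Minkowski inequality. Since $n\geq n_0(d)$, Lemma~\ref{lem:caps}~ii) with $C=K$ provides a point where $u>1$. Use polar coordinates around this point. On each ray, $\{u\leq1\}$ is an interval $[\rho_0,\rho_1]$ ending on $\partial K$. By concavity, $\{u\leq s\}$ is contained in its outer part of length $s^{1/d}(\rho_1-\rho_0)$. Since
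\[
(\rho_1-\rho_0)\rho_1^{d-1}\leq d\int_{\rho_0}^{\rho_1}\rho^{d-1}\dd\rho,
\]
we get $|\{u\leq s\}|\leq ds^{1/d}|\{u\leq1\}|\lesssim s^{1/d}m$. \qed

\end{document}
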